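\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\LL{\mathcal L}
\def\dd{\mathrm d}
\def\EE{\mathbb E}
\def\bE{\mathbf E}
\def\one{\mathbf 1}
\def\N{\mathcal N}
\def\la{\langle}
\def\ra{\rangle}
\def\eps{\varepsilon}
\def\dist{\operatorname{dist}}
\def\Im{\operatorname{Im}}
\def\Cov{\operatorname{Cov}}

\title{Positional and orientational order in the Ariza--Ortiz model\\ in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ariza--Ortiz model describes an elastic crystal with dislocations at the atomic scale. Giuliani and Theil proved that in three dimensions, at low temperature, its positional correlations are bounded away from zero. We determine these correlations asymptotically, in dimensions $d=2$ and $d=3$. The Gibbs state has a thermodynamic limit, and its $n$-point functions at separation $R$ equal those of a harmonic crystal with renormalized elastic moduli, up to one constant factor per point and a relative error $O(R^{1-d+\delta})$. In three dimensions the two-point function approaches its limit like $1/R$. In two dimensions it decays like a power, while the bond orientations have long range order; this answers a question of Giuliani and Theil. The proof combines iterated complex translations with singular integral estimates for a Langevin dynamics.
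\end{abstract}

\section{Introduction}

A crystal breaks the symmetries of translation and rotation, and it does so in the presence of dislocations, which interact at long range. The physical theory of the low temperature phase is well established \cite{M68,NH,Y}. Dislocations should stay bound in small neutral groups, whose only macroscopic effect is to change the elastic moduli. In three dimensions, positional correlations should then approach a positive limit like the inverse distance. In two dimensions they should decay like a power, while the orientation of the bonds remains ordered. Little of this picture has been derived from a microscopic model.

Giuliani and Theil \cite{GT} studied the problem for the atomistic model of Ariza and Ortiz \cite{AO}. Their main theorem concerns the face-centered cubic lattice at large inverse temperature $\beta$. It states that the lower limits, in the volume, of the one- and two-point positional correlations are at least $e^{-C/\beta}$. They leave open the existence of the thermodynamic limit and the behavior at high temperature, and they ask whether orientational order survives in two dimensions. The last question is delicate because of grains: as they show, two walls of dislocations can rotate the region between them at a cost that stays bounded as the walls move apart. The dislocation energy is therefore not bounded below by a Coulomb energy. Orientational order is known for a mesoscopic model in three dimensions \cite{BCHMR}, and for some different particle models \cite{Au,Ga,HMR}.

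\medskip

We prove the low temperature picture described above for the Ariza--Ortiz model in both dimensions, under a weaker assumption on the core energy than in \cite{GT}. We construct the infinite volume state (Theorem \ref{t:limit}), compute the asymptotics of all its positional correlations (Theorem \ref{t:sharp}), and establish orientational order in the plane (Theorem \ref{t:orient}). For quadratic core energies we also prove the exponential decay at high temperature conjectured in \cite{GT} (Theorem \ref{t:high}).

The closest results of comparable precision concern the scalar Villain model. Its two-point asymptotics are due to Dario and Wu \cite{DW} for $d\ge3$, and to Park and Wu \cite{PW} for $d=2$, with relative error $O(1/\log R)$ in the latter case; see also \cite{BPR,Fa,OAI}. That model has no rotational symmetry, and we do not use these results.

The proof has two parts. First we rewrite the model as a small, uniformly convex perturbation of a Gaussian stress field. In three dimensions this is the cluster expansion of \cite{FS82,KK,GT}. In two dimensions we use the complex translations of McBryan--Spencer \cite{MS} and Fr\"ohlich--Spencer \cite{FS81}, whose relevance was anticipated in \cite{GT}, within a polymer scheme of the type of \cite{GK,BY}. Our scheme never integrates out a fluctuation field, so it works with supremum norms and has no large field problem. Then we study the convex model through its Langevin dynamics, in the tradition of \cite{FuS,NS}. Singular integrals were used for weakly perturbed gradient fields in \cite{CS,CD}. Our estimate of the self-energy adapts an expansion of Sigal and Bourgain \cite{Bo,KL}; see \cite{Du,CD2} for related work on correlated coefficients.

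\medskip

Sect.~\ref{s:model} defines the model and Sect.~\ref{s:results} states the results. Sect.~\ref{s:dual} derives the convex representation. The theorems are proved in Sects.~\ref{s:limit}--\ref{s:high}, and two technical estimates are deferred to the appendix.

\section{The Ariza--Ortiz model}\label{s:model}

Let $\LL\subset\R^d$ be the triangular lattice if $d=2$ and the face-centered cubic lattice if $d=3$. Its nearest neighbor vectors $\pm b_1,\dots,\pm b_\nu$, with $\nu=3$ or $6$, have unit length, and $b_1,\dots,b_d$ is the basis used in \cite{GT}. Let $\LL^*=\{v: v\cdot\LL\subset2\pi\mathbb Z\}$ and let $\mathcal B$ be a Brillouin zone. We denote by $E$ the set of edges $e=(x,x+b_l)$ and put $b_e=b_l$. Distances between edges refer to their base points $x$. Faces are the elementary triangles, oriented counterclockwise if $d=2$. We write $\dd$ for the exterior derivative and $\dd^*$ for its adjoint. Thus $\dd u(e)=u(x+b_l)-u(x)$, and $\dd\sigma(f)$ is the circulation of $\sigma$ around $f$.

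A box $\Lambda$ is a translate of $\{\sum_{i\le d}n_ib_i:1\le n_i\le N\}$, and $\Lambda\to\LL$ means $\dist(0,\Lambda^c)\to\infty$. Let $E_\Lambda$ and $F_\Lambda$ be the sets of edges and faces with a vertex in $\Lambda$. A configuration consists of a displacement $u:\LL\to\R^d$ vanishing off $\Lambda$ and a slip field $\sigma:E\to\LL$ vanishing off $E_\Lambda$. Its energy is
\begin{equation}
H=\frac12\sum_{e}\big(\eta(e)\cdot b_e\big)^2+W(\dd\sigma),\qquad \eta=\dd u-\sigma,\qquad W(q)=\sum_f w(q(f)).
\end{equation}
We assume that $w:\LL\to[0,\infty]$ is even, that $w(0)=0$, and that
\begin{equation}
w(q)\ge w_0|q|\qquad\text{for some }w_0>0 .
\end{equation}
In \cite{GT} the lower bound is $w_0|q|^2$. The expectation $\EE_{\beta,\Lambda}$ has weight $e^{-\beta H}$, with Lebesgue measure for $u$ and a sum over one slip field for each value of $\dd\sigma$. Constants $C,c>0$ depend only on $d$, $w_0$ and the exponent $\delta$ below, unless stated otherwise.

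\subsection{Symmetries and observables}
The energy is invariant under the gauge transformations $(u,\sigma)\mapsto(u+n,\sigma+\dd n)$ with $n$ lattice valued. The physical variables are therefore $u$ mod $\LL$ and the elastic distortion $\eta$. Translations and linearized rotations of $u$ are symmetries of the bulk energy, broken by the boundary condition. The first is tested by
\[
c_{\beta,\Lambda}(v;x)=\EE_{\beta,\Lambda}\cos(v\cdot u(x)),\qquad c_{\beta,\Lambda}(v;x,y)=\EE_{\beta,\Lambda}\cos\big(v\cdot(u(x)-u(y))\big),\qquad v\in\LL^*.
\]
For $d=2$ the second is tested by the bond angle $\vartheta(e)=\eta(e)\cdot b_e^\perp$. A linearized rotation adds the same constant to all the $\vartheta(e)$.

\subsection{Harmonic crystals}\label{s:harm}
Let $Du(e)=\dd u(e)\cdot b_e$ and $A=D^*D$. A real symmetric $\nu\times\nu$ matrix $M$ with $|M-1|\le1/2$ acts on scalar edge fields through the index $l$. The operator $A_M=D^*MD$ describes a harmonic crystal whose elastic moduli are encoded by $M$. Its symbol is
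\[
\hat A_M(k)=\mathsf A_M(k)+O(|k|^3),\qquad \mathsf A_M(k)=\sum_{l,l'}M_{ll'}(k\cdot b_l)(k\cdot b_{l'})\,b_l\otimes b_{l'} .
\]
By \cite[Sect.~6.1 and Appendix D]{GT}, $\hat A(k)$ is invertible off $\LL^*$ and comparable to $|k|^2$ near $0$. The same then holds for $\hat A_M$. Inverses are defined by Fourier integrals. We call $g:\LL\to\LL^*$ \emph{admissible} if it has finite support and, when $d=2$, zero sum. In that case $\la g,A_M^{-1}g\ra<\infty$.

Put $\rho_s(x)=(1+|x|)^{-s}$. We will use that
\[
\rho_s*\rho_t\le C\rho_{s+t-d}\quad(s,t<d<s+t),\qquad \rho_s*\rho_t\le C\rho_s\quad(s\le t,\ t>d).
\]
Let $P=1-DA^{-1}D^*$ be the orthogonal projection of $\ell^2(E)$ onto $\ker D^*$. The bounds on the symbol and a dyadic decomposition give
\begin{equation}\label{e:kern}
|P(e,e')|\le C\rho_d(e-e'),\qquad |DA_M^{-1}(v\one_0)|\le C|v|\rho_{d-1},\qquad |\nabla DA_M^{-1}(v\one_0)|\le C|v|\rho_d,
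\end{equation}
where $\nabla$ is a lattice difference. By the Marcinkiewicz multiplier theorem, $P$ is bounded on $\ell^p$ for $1<p<\infty$.

Let $A_\Lambda$ be the Dirichlet restriction of $A$, let $\Pi_\Lambda=DA_\Lambda^{-1}D^*$, and let $P_\Lambda=\one_{E_\Lambda}-\Pi_\Lambda$. The projections $\Pi_\Lambda$ increase strongly to $1-P$, so $P_\Lambda\to P$ strongly.

\section{Main results: Positional and orientational order}\label{s:results}

\subsection{Existence of the thermodynamic limit}

\begin{thm}\label{t:limit}
Let $d\in\{2,3\}$ and let $\beta$ be large. As $\Lambda\to\LL$, the law of $(u\bmod\LL,\eta)$ converges weakly to a translation invariant state $\EE_\beta$. Let $g$ be admissible, let $\alpha:E\to\R^d$ have finite support, and put $\mathcal E=\la g+\dd^*\alpha,A^{-1}(g+\dd^*\alpha)\ra$. Then $\EE_\beta e^{i\la g,u\ra+i\la\alpha,\eta\ra}$ is positive, and
\begin{equation}\label{e:gauss}
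\Big|\log\EE_\beta\, e^{i\la g,u\ra+i\la\alpha,\eta\ra}+\frac{\mathcal E}{2\beta}\Big|\le e^{-c\beta}\big(\mathcal E+\|\alpha\|^2\big).
\end{equation}
If $d=2$ and $\sum_xg(x)\ne0$, this expectation vanishes.
\end{thm}

For $d=3$, $\alpha=0$ and $g=v\one_x$ or $v(\one_x-\one_y)$, this contains the main theorem of \cite{GT}, with limits in place of lower limits. We denote the limits by $c_\beta(v;x)$ and $c_\beta(v;x,y)$.

\subsection{Asymptotics of the positional correlations}

\begin{thm}\label{t:sharp}
Let $d\in\{2,3\}$, $\delta\in(0,1)$ and $\beta\ge\beta_0(\delta)$. There are a symmetric matrix $M$ with $|M-1|\le e^{-c\beta}$ and a function $\kappa:\LL^*\to\R$ with $|\kappa(v)|\le e^{-c\beta}|v|^3$, both depending on $\beta$ and $w$, such that for every admissible $g=\sum_{j=1}^nv_j\one_{x_j}$ with distinct $x_j$,
\begin{equation}\label{e:sharp}
\log\EE_\beta\, e^{i\la g,u\ra}=-\frac1{2\beta}\la g,A_M^{-1}g\ra+\sum_{j=1}^n\kappa(v_j)+O\big(R^{1-d+\delta}\big),\qquad R=\min_{i\ne j}|x_i-x_j| .
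\end{equation}
The implied constant may depend on $v_1,\dots,v_n$, but not on the points. For $n=1$ there is no error term.
\end{thm}

Thus the dislocations affect the correlations at large distances only through one tensor of moduli, the same for all $g$, and one factor for each point.

\begin{cor}\label{c:two}
In the setting of Theorem \ref{t:sharp}, let $0\ne v\in\LL^*$ and $x-y=R\omega$ with $|\omega|=1$. If $d=3$, then $c_\beta(v;0)>0$ and
\[
c_\beta(v;x,y)=c_\beta(v;0)^2\Big(1+\frac{\mu_\beta(v,\omega)}{\beta R}+O(R^{-2+\delta})\Big),\qquad
\mu_\beta(v,\omega)=\frac\pi{|\mathcal B|}\oint_{|k|=1,\,k\perp\omega}\!\!v\cdot\mathsf A_M(k)^{-1}v>0 .
\]
If $d=2$, there is $C_\beta(v,\omega)>0$, continuous in $\omega$, such that
\[
c_\beta(v;x,y)=C_\beta(v,\omega)\,R^{-\lambda_\beta(v)}\big(1+O(R^{-1+\delta})\big),
\]
\[
\lambda_\beta(v)=\frac1{\beta|\mathcal B|}\oint_{|k|=1}v\cdot\mathsf A_M(k)^{-1}v=\frac{4|v|^2}{3\sqrt3\,\pi\beta}\big(1+O(e^{-c\beta})\big).
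\]
The integrals are taken with respect to arc length.
\end{cor}

\subsection{Orientational order in two dimensions}

\begin{thm}\label{t:orient}
Let $d=2$ and let $\beta$ be large. For every box $\Lambda$ and every finitely supported $t:E\to\R$,
\begin{equation}\label{e:orient}
\EE_{\beta,\Lambda}\cos\la t,\vartheta\ra\ge e^{-C\|t\|^2/\beta},\qquad \EE_{\beta,\Lambda}\la t,\vartheta\ra^2\le\frac{2C}\beta\|t\|^2 .
\end{equation}
The same bounds hold for $\EE_\beta$. In particular, $\EE_\beta\cos\big(6(\vartheta(e)-\vartheta(e'))\big)\ge e^{-72C/\beta}$ for all edges $e,e'$.
\end{thm}

By \eqref{e:orient}, the average angle over a disc of radius $r$ has mean square $O(\beta^{-1}r^{-2})$. The planar crystal thus keeps the orientation imposed at the boundary, although its state is invariant under $u\mapsto u+\text{const}$ by Theorem \ref{t:limit}.

\subsection{High temperatures}

\begin{thm}\label{t:high}
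Let $d\in\{2,3\}$, $w(q)=w_0|q|^2$ and $0\ne v\in\LL^*$. Then $c_{\beta,\Lambda}(v;x)$ and $c_{\beta,\Lambda}(v;x,y)$ are nonnegative and nondecreasing in $\beta$. For small $\beta$,
\[
c_{\beta,\Lambda}(v;x)\le Ce^{-c\dist(x,\Lambda^c)},\qquad \limsup_{\Lambda\to\LL}c_{\beta,\Lambda}(v;x,y)\le Ce^{-c|x-y|}.
\]
\end{thm}

We do not prove this for general $w$. Nor do we treat intermediate temperatures, or claim that the error term in \eqref{e:sharp} is optimal.

\section{A convex representation}\label{s:dual}

We consider fields $\zeta=(\psi,\alpha):E\to\R\times\R^d$ and identify a scalar field $\psi$ with $(\psi,0)$. The projections $P$ and $P_\Lambda$ annihilate the second component. Let $\xi$ be a standard Gaussian scalar field on $E$, with expectation $\bE$.

\begin{prop}\label{p:dual}
For large $\beta$ there are $\eps\le e^{-c\beta}$ and real, even, $C^3$ functions $V_\Lambda$ of $\zeta|_{E_\Lambda}$ with the following properties.
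\begin{enumerate}
\item[(a)] Let $g:\Lambda\to\LL^*$ and $\alpha:E_\Lambda\to\R^d$. Put $a_\Lambda=DA_\Lambda^{-1}(g+\dd^*\alpha)$ and $J_\Lambda=\beta^{-1/2}(a_\Lambda,\alpha)$. Then
\[
\EE_{\beta,\Lambda}e^{i\la g,u\ra+i\la\alpha,\eta\ra}=e^{-\|a_\Lambda\|^2/2\beta+\mathcal F_\Lambda(J_\Lambda)},\qquad
\mathcal F_\Lambda(J):=\log\frac{\bE e^{V_\Lambda(P_\Lambda\xi+J)}}{\bE e^{V_\Lambda(P_\Lambda\xi)}} .
\]
\item[(b)] Uniformly in $\Lambda$ and $\zeta$, we have $|\partial_eV_\Lambda|\le\eps$ and
\[
|\partial_e\partial_{e'}V_\Lambda|\le\eps\rho_{10}(e-e'),\qquad|\partial_e\partial_{e'}\partial_{e''}V_\Lambda|\le\eps\rho_{10}(e-e')\rho_{10}(e-e'').
\]
\item[(c)] $V_\Lambda$ is invariant under simultaneous translations of $\Lambda$ and $\zeta$. Each derivative in (b) converges as $\Lambda\to\LL$, uniformly in $\zeta$.
\end{enumerate}
\end{prop}

We write $\N_\Lambda=\nabla V_\Lambda$ and denote its limit by $\N$. The rest of this section proves the proposition.

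Put $\tilde g=g+\dd^*\alpha$ and $(\sigma\cdot b)(e)=\sigma(e)\cdot b_e$. Gaussian integration gives
\[
\int du\,e^{-\frac\beta2\|Du-\sigma\cdot b\|^2+i\la\tilde g,u\ra}=\text{const}\cdot e^{-\|a_\Lambda\|^2/2\beta}\;\bE\, e^{i\la a_\Lambda+\sqrt\beta P_\Lambda\xi,\ \sigma\cdot b\ra}.
\]
The stress $\psi=a_\Lambda+\sqrt\beta P_\Lambda\xi$ ranges over the fields on $E_\Lambda$ with $D^*\psi=\tilde g$ in $\Lambda$. Hence the expectation in (a) equals $I(g,\alpha)/I(0,0)$, where, with $(\psi b)(e)=\psi(e)b_e$,
\begin{equation}\label{e:I}
I(g,\alpha)=\int_{D^*\psi=\tilde g}d\psi\,e^{-\|\psi\|^2/2\beta}\,\Theta,\qquad\Theta=\sum_\sigma e^{-\beta W(\dd\sigma)+i\la\psi b-\alpha,\sigma\ra}.
\end{equation}
Since $\dd^*(\psi b-\alpha)=g$ is $\LL^*$-valued, the summand depends only on $\dd\sigma$.

We will show that, under the integral, $\Theta$ can be replaced by $e^{U(\psi,\alpha)}$, where $U=\sum_iU^{(i)}$ is real, even, and the same function for all $g$ and $\alpha$. The term $U^{(i)}$ will depend only on the edges in a ball $O_i$ of radius $r_i\ge1$, and
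\begin{equation}\label{e:crit}
\sup_e\sum_{i:\,e\in O_i}r_i^{21}\,\|U^{(i)}\|_*\le Ce^{-c\beta}.
\end{equation}
Here $\|\cdot\|_*$ is the supremum of all partial derivatives of orders $1$, $2$ and $3$. All choices will be translation covariant, and the terms whose balls lie inside the box will not depend on the box. Then $V_\Lambda(\zeta)=U(\sqrt\beta\zeta)$ satisfies (a), (b) and (c).

\subsection{Three dimensions}
Call two faces adjacent if they bound a common $3$-cell. The connected components of a closed form $q=\dd\sigma$ are closed. We use the lattice Poincar\'e lemma \cite[Proposition 4.1]{GT}: each closed $\LL$-valued $2$-form $q$ on $F_\Lambda$ equals $\dd n_q$ for a slip field $n_q$, supported in the smallest lattice parallelepiped containing the support of $q$, with $\|n_q\|_\infty\le C\|q\|_2^4$. We choose $n_{-q}=-n_q$, and we choose $n_q$ independently of $\Lambda$ when that parallelepiped lies inside the box.

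Then $\Theta$ is the partition function of a hard core gas of nonzero closed forms with connected support. Their activities are $e^{-\beta W(q)+i\la\psi b-\alpha,n_q\ra}$, of modulus at most $e^{-\beta w_0\|q\|_1}$. At most $C^m$ such forms contain a given face and have $\|q\|_1\le m$. For large $\beta$ the Koteck\'y--Preiss theorem \cite{KP} therefore gives $\Theta=e^U$, with
\[
U=\sum_{\mathbf q}z_{\mathbf q}\cos\la\psi b-\alpha,n_{\mathbf q}\ra,\qquad\sup_f\sum_{\mathbf q\ni f}|z_{\mathbf q}|\,e^{\beta w_0|\mathbf q|/2}\le C .
\]
The sum runs over clusters $\mathbf q=(q_1,\dots,q_m)$, the $z_{\mathbf q}$ are real constants, $n_{\mathbf q}=\sum_in_{q_i}$, and $|\mathbf q|=\sum_i\|q_i\|_1\ge1$. We have paired $\mathbf q$ with $-\mathbf q$. The field $n_{\mathbf q}$ is bounded by $C|\mathbf q|^4$ and is supported within distance $C|\mathbf q|$ of any face of the cluster. This proves \eqref{e:crit}.

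\subsection{Two dimensions: self-stresses and polymers}
In the plane, connected groups of dislocations need not be neutral, and $\Theta$ need not be positive. We will remove the charged terms one scale at a time.

The dual graph $(F_\Lambda,E_\Lambda)$ is connected, and its cycles are generated by the hexagons around the sites of $\Lambda$. So $\dd\sigma$ ranges over all $\LL$-valued functions on $F_\Lambda$ with zero sum. Also, $\psi b-\alpha=\dd^*\phi$ mod $\LL^*$ for a potential $\phi:F_\Lambda\to\R^2/\LL^*$, unique up to a constant. Averaging over this constant enforces the zero sum, and
\begin{equation}\label{e:SG}
I(g,\alpha)=\int\mu(d\Phi)\prod_{f\in F_\Lambda}\big(1+z(\phi(f))\big),\qquad z(\phi)=\sum_{q\in\LL\setminus\{0\}}e^{-\beta w(q)+iq\cdot\phi}.
\end{equation}
Here $\Phi=(\phi,\psi)$, and $\mu$ is the Gaussian measure in \eqref{e:I} times normalized Haar measure for the constant.

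A \emph{self-stress} is a real pair $\tau=(\tau_\phi,\tau_\psi)$ with $\dd^*\tau_\phi=\tau_\psi b$. It satisfies $D^*\tau_\psi=0$, so translation by $\tau$ preserves the set on which $\mu$ lives and the flat measure on that set. Suppose that $G(\Phi+t\tau)$ is bounded and analytic in $t$ for $|\Im t|<2$. The integral of $e^{-\|\psi+t\tau_\psi\|^2/2\beta}G(\Phi+t\tau)$ against the flat measure is analytic in $t$ and constant for real $t$. Taking $t=i$ gives
\begin{equation}\label{e:shift}
\int\mu(d\Phi)\,G(\Phi)=\int\mu(d\Phi)\,G(\Phi+i\tau)\,e^{\|\tau_\psi\|^2/2\beta-i\la\psi,\tau_\psi\ra/\beta}.
\end{equation}

Assign to each site $x$ the three edges based at $x$ and the two faces containing $(x,x+b_1)$. Distances between faces refer to their sites.

\begin{lem}\label{l:airy}
Given $x_0\in\LL$, $\ell\ge10$ and a unit vector $n$, there is a self-stress that equals $(n,0)$ within distance $\ell$ of $x_0$, vanishes beyond distance $3\ell$, and satisfies
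\[
|\tau_\psi|\le C/\ell,\qquad|\tau_\phi(f)-\tau_\phi(f')|\le C(1+|f-f'|)/\ell .
\]
\end{lem}
\begin{proof}
We use a discrete Airy function. Let $\chi$ be smooth, equal to $1$ for $|x|\le3/2$ and to $0$ for $|x|\ge2$. Put $\mathsf a(x)=-\chi((x-x_0)/\ell)\,n^\perp\cdot(x-x_0)$, where $\perp$ is the rotation by $\pi/2$. Let $\tau_\phi(f)$ be the rotated gradient of the affine interpolation of $\mathsf a$ on $f$. The tangential derivative of the interpolation is continuous across each edge $e$. So the jump of $\tau_\phi$ is parallel to $b_e$, and this defines $\tau_\psi(e)$. The bounds follow from $|\nabla^2\mathsf a|\le C/\ell$. Finally, restrict $\tau$ to $F_\Lambda$ and $E_\Lambda$.
\end{proof}

We fix large constants $L$, $\Gamma$ and $h$, in this order, and then take $\beta$ large. Until the end of the proof of Proposition \ref{p:rg}, $C$ is independent of these four parameters.

A \emph{polymer} is a finite, nonempty, connected subset of $\LL$. Two polymers are \emph{compatible} if their union is disconnected. Let $n_k(X)$ be the least number of discs of radius $L^k$ that cover $X$. At scale $k$, put $X^+=\{x\in\LL:\dist(x,X)\le4L^{k+1}\}$. The discs covering a polymer can be visited in $2n_k(X)$ steps of length at most $3L^k$, by going around a spanning tree. Cutting this walk into pieces of $L$ steps shows that $n_{k+1}(X^+)\le C_0(1+n_k(X)/L)$ for an absolute constant $C_0$.

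Call $X$ \emph{small} at scale $k$ if $n_k(X)\le s_0:=4C_0$. Its diameter is then at most $3s_0L^k$. Taking $L\ge10s_0$, we have
\begin{equation}\label{e:geom}
n_{k+1}(X^+)\le2C_0\ \text{ if $X$ is small},\qquad n_{k+1}(X^+)\le n_k(X)/2\ \text{ otherwise}.
\end{equation}

Let $\mathcal D_k(X)$ be the convex set of complex fields $\Phi$, on the faces of $F_\Lambda$ and edges of $E_\Lambda$ assigned to $X$, such that
\[
|\Im\phi(f)|<h,\qquad|\Im\phi(f)-\Im\phi(f')|<hL^{-k}(1+|f-f'|),\qquad|\Im\psi(e)|<hL^{-k}.
\]
Here $\phi$ and $\psi$ are independent variables. An \emph{activity} at scale $k$ is a family of analytic functions $K(X)$ on $\mathcal D_k(X)$ that are even, real on real fields, and $\LL^*$-periodic in each $\phi(f)$. Write $|\cdot|_k$ for the supremum norm on $\mathcal D_k(X)$, and set
\[
\|K\|_k=\sup_O\sum_{X\cap O\ne\emptyset}\Gamma^{n_k(X)}|K(X)|_k,\qquad\Xi(K)=\sum_{\{X_i\}}\prod_iK(X_i).
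\]
The supremum is over discs $O$ of radius $L^k$. The last sum is over families of pairwise compatible polymers, including the empty one. For $Q\in\LL$, the component of charge $Q$ is the normalized average
\[
K^Q(X;\phi,\psi)=\int_{\R^2/\LL^*}K(X;\phi+y,\psi)\,e^{-iQ\cdot y}\,dy .
\]
It satisfies $|K^Q(X)|_k\le|K(X)|_k$ and $K^Q(X;\phi+y,\psi)=e^{iQ\cdot y}K^Q(X;\phi,\psi)$. The last identity extends it analytically to all complex constants $y$. In particular, on real fields $|K^Q(X)|\le e^{-h|Q|}|K(X)|_k$ and $K(X)=\sum_QK^Q(X)$.

\subsection{Two dimensions: removal of the charges}

\begin{prop}\label{p:rg}
There are activities $K_k$, $k\ge0$, independent of $g$ and $\alpha$, such that $\|K_k\|_k\le C\Gamma e^{-\beta w_0/2}L^{-30k}$ and
\begin{equation}\label{e:rg}
I(g,\alpha)=\int\mu(d\Phi)\,e^{U_k}\,\Xi(K_k),\qquad U_k=\sum_{j<k}\ \sum_{Y\text{ small at scale }j}K_j^0(Y).
\end{equation}
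For each $k$, only finitely many $K_k(X)$ are nonzero, and only for $X$ within distance $1$ of $\Lambda$. The construction is translation covariant, and $K_k(X)$ does not depend on $\Lambda$ if $X\subset\Lambda$.
\end{prop}

\begin{proof}
Expand \eqref{e:SG} and group the sites into connected components. This gives
\[
K_0(X)=\prod_{x\in X}\Big[\prod_{f\in F_\Lambda\text{ assigned to }x}(1+z(\phi(f)))-1\Big].
\]
On $\mathcal D_0$ we have $|z|\le Ce^{-\beta w_0/2}$, and at most $C^m$ polymers of $m$ sites contain a given site. The bound for $k=0$ follows. We now pass from $k$ to $k+1$.

\emph{Step 1: regrouping.} Introduce two kinds of items: polymers $X$, with weight $K_k(X)$, and small polymers $X$, with weight $e^{-K_k^0(X)}-1$. Then $\Xi(K_k)e^{U_k-U_{k+1}}$ is the sum of the product of the weights over all sets of items in which those of the first kind are pairwise compatible. Splitting $\bigcup X^+$ into connected components gives
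\[
e^{U_k}\Xi(K_k)=e^{U_{k+1}}\Xi(\tilde K),
\]
where $\tilde K(Z)$ is the sum over such sets with $\bigcup X^+=Z$. On real fields,
\begin{equation}\label{e:split}
\tilde K(Z)=\sum_{X\text{ small},\ X^+=Z}\ \sum_{Q\ne0}K_k^Q(X)+K'(Z).
\end{equation}
The remainder $K'$ consists of (i) single polymers that are not small, (ii) the terms $e^{-K_k^0(X)}-1+K_k^0(X)$ with $X$ small, and (iii) sets of at least two items.

If $X^+$ meets a given disc of radius $L^{k+1}$, then $X$ meets one of $CL^2$ discs of radius $L^k$. By \eqref{e:geom}, the contributions of (i) and (ii) to $\|K'\|_{k+1}$ are therefore at most $CL^2\Gamma^{-s_0/2}\|K_k\|_k$ and $CL^2\Gamma^{2C_0}\|K_k\|_k^2$.

For (iii), note that $n_{k+1}(Z)\le\sum n_{k+1}(X^+)$. Give each item the mass
\[
p(X)=2\Gamma^{2C_0+n_k(X)/2}|K_k(X)|_k ,
\]
and call two items adjacent if their sets $X^+$ are incompatible. Put $t=C_1L^2\Gamma^{2C_0}\|K_k\|_k\le1$ with $C_1$ a large constant, and let $\Gamma\ge e^2$. The sum of $p(X')e^{n_k(X')}$ over the items adjacent to $X$ is at most $t\,n_k(X)$. The same sum over the items for which $X'^+$ meets a given disc of radius $L^{k+1}$ is at most $t$. Lemma \ref{l:tree}, applied to the masses $p/t$, shows that (iii) contributes at most $t^2$.

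\emph{Step 2: complex translation.} Let $X$ be small and $Q\ne0$. Let $\tau$ be $h$ times the self-stress of Lemma \ref{l:airy}, with $\ell=L^{k+1}$, $n=Q/|Q|$, and $x_0$ the lexicographically first site of $X$. Define
\[
\hat K^Q(X)=e^{-h|Q|}K_k^Q(X)\exp\Big\{U_{k+1}(\Phi+i\tau)-U_{k+1}(\Phi)+\frac{\|\tau_\psi\|^2}{2\beta}-\frac i\beta\la\psi,\tau_\psi\ra\Big\}.
\]
Every term of $U_{k+1}$ that meets the support of $\tau$ has its polymer inside $X^+$. So $\hat K^Q(X)$ depends only on the fields in $X^+$. We claim that it is analytic on $\mathcal D_{k+1}(X^+)$, and that there
\begin{equation}\label{e:gain}
|\hat K^Q(X)|\le Ce^{-h|Q|}|K_k(X)|_k .
\end{equation}
The last two terms in the exponent have real part at most $Ch^2/\beta\le1$, because $\tau_\psi$ and $\Im\psi$ are $O(h/\ell)$ on $O(\ell^2)$ edges.

Next consider a term $K_j^0(Y)$ of $U_{k+1}$, so that $j\le k$. Let $\theta=\Im\Phi+s\tau$ with $|s|\le2$. As $K_j^0$ is neutral, we may subtract from $\theta_\phi$ its value at one face of $Y$. Since $Y$ has diameter at most $3s_0L^j$, we then have $\operatorname{Re}\Phi+y\theta\in\mathcal D_j(Y)$ for all complex $y$ with $|y|\le y_0:=L^{k+1-j}/C$. We take $L$ so large that $y_0\ge2$, which gives the analyticity. The function $y\mapsto K_j^0(Y;\operatorname{Re}\Phi+y\theta)$ has real Taylor coefficients. Its linear term is thus purely imaginary at $y=i$, and Cauchy's estimates give
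\[
\big|\operatorname{Re}K_j^0(Y;\operatorname{Re}\Phi+i\theta)-K_j^0(Y;\operatorname{Re}\Phi)\big|\le2y_0^{-2}|K_j(Y)|_j .
\]
The support of $\tau$ is covered by $CL^{2(k+1-j)}$ discs of radius $L^j$, and this number is compensated by $y_0^{-2}$. Using $s=0$ and $s=1$, we obtain
\[
\big|\operatorname{Re}\big(U_{k+1}(\Phi+i\tau)-U_{k+1}(\Phi)\big)\big|\le C\sum_{j\le k}\|K_j\|_j\le1 .
\]
This proves \eqref{e:gain}.

Define $K_{k+1}$ by replacing $K_k^Q(X)$ with $\hat K^Q(X)$ in \eqref{e:split}. The charges $Q$ and $-Q$ use opposite self-stresses, so $K_{k+1}$ is even and real on real fields. In a term of $\Xi(\tilde K)$, the polymers other than $Z=X^+$ do not meet the support of $\tau$. Hence \eqref{e:shift}, applied to one polymer at a time, shows that the replacement does not change the integral. This is \eqref{e:rg} at scale $k+1$.

\emph{Step 3: contraction.} Collecting the bounds,
\[
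\|K_{k+1}\|_{k+1}\le C\big(L^2\Gamma^{-s_0/2}+L^2\Gamma^{2C_0}e^{-h}+L^4\Gamma^{4C_0}\|K_k\|_k\big)\|K_k\|_k .
\]
By the successive choices of $\Gamma$, $h$ and $\beta$, this is at most $L^{-30}\|K_k\|_k$. The remaining assertions pass from $k$ to $k+1$, since $K_{k+1}(Z)$ is built only from objects supported in $Z$.
\end{proof}

Now fix $\Lambda$ and let $k\to\infty$. For large $k$, all polymers with nonzero activity meet a single disc of radius $L^k$, so $|\Xi(K_k)-1|\le e^{\|K_k\|_k}-1\to0$. Also $U_k$ converges uniformly on real fields to some $U$, and $I(g,\alpha)=\int\mu(d\Phi)e^U$.

It remains to express each term $K_k^0(X)$ through $(\psi,\alpha)$. Fix a face $f_0$ of $X$ and set $\phi(f_0)=0$. For any other face $f$ of $X$, let $\phi(f)$ be the signed sum of $\psi b-\alpha$ along a fixed simple dual path from $f_0$ to $f$. As $\Lambda$ is a box, the paths can be kept within distance $CL^k$ of $X$; away from the boundary we choose them independently of $\Lambda$. By neutrality and periodicity, this substitution does not change $K_k^0(X)$ on the support of $\mu$. Complex perturbations of size $cL^{-k}$ in three of the variables keep $\Phi$ in $\mathcal D_k(X)$. Hence $\|K_k^0(X)\|_*\le CL^{3k}|K_k(X)|_k$, and the left side of \eqref{e:crit} is at most $C\sum_kL^{24k}\|K_k\|_k$. This completes the proof of Proposition \ref{p:dual}. \qed

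\section{Proof of Theorems \ref{t:limit} and \ref{t:orient}}\label{s:limit}

Fix $\gamma\in(0,1/100]$. Constants may depend on $\gamma$, and $\eps$ is taken small in terms of $\gamma$. Let $\mathcal M$ be the convex set of kernels with $|B(e,e')|\le\eps\rho_{10}(e-e')$. By Proposition \ref{p:dual}(b), increments of $\N_\Lambda$ and $\N$ have the form $\N(\zeta+\theta)-\N(\zeta)=B\theta$ with $B\in\mathcal M$.

\subsection{The Langevin dynamics}
Let $\xi_t(e)$, $t\in\R$, be independent stationary Ornstein--Uhlenbeck processes with covariance $e^{-|t-s|}$. From now on, \emph{stationary} means a measurable function of this noise, and possibly of an independent copy of it, that commutes with time shifts. Let $\mathcal H$ be the space of stationary $\ell^2$-valued processes, with norm $(\bE\|\theta_0\|^2)^{1/2}$. Put
\[
(SX)_t=\int_0^\infty e^{-s}X_{t-s}\,ds .
\]

If $B_t\in\mathcal M$ is stationary, let $G=\sum_{n\ge0}(PSB)^n$. Each term of this series is an average over times of products of the kind treated in Lemma \ref{l:prod}. Hence, for $\mathcal G=G$, $GPS$ or $BGPS$ and stationary $X$,
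\begin{equation}\label{e:res}
\|(\mathcal GX)_t(e)\|_{L^q}\le C\sum_{e'}\rho_{d-\gamma}(e-e')\,\|X_0(e')\|_{L^q},\qquad q=2,\infty .
\end{equation}

For deterministic $J$, the equation $\psi=P_\Lambda\xi+P_\Lambda S\N_\Lambda(\psi+J)$ has a unique solution in $\mathcal H$, by contraction. It solves the Langevin equation on the range of $P_\Lambda$ for the uniformly log-concave density proportional to $e^{-\|\psi\|^2/2+V_\Lambda(\psi+J)}$. This density is therefore the law of $\psi_t$.

Let $\zeta^\Lambda$ be the solution for $J=0$. Thus $\zeta^\Lambda=P_\Lambda Y^\Lambda$ with $Y^\Lambda=\xi+S\N_\Lambda(\zeta^\Lambda)$. By evenness, $\bE\N_\Lambda(\zeta^\Lambda)=0$. The Brascamp--Lieb inequality \cite{BL} bounds the variance of $\la y,\N_\Lambda(\zeta^\Lambda_t)\ra$ by $C\eps^2\|y\|^2$. Consequently
\begin{equation}\label{e:BL}
\|\la y,Y_t^\Lambda\ra\|_{L^2}\le C\|y\|,\qquad\|\zeta_t^\Lambda(e)\|_{L^2}\le C .
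\end{equation}

\begin{lem}\label{l:cauchy}
As $\Lambda\to\LL$, each $\zeta^\Lambda_t(e)$ converges in $L^2$. The limit $\zeta$ is stationary and covariant under lattice translations.
\end{lem}
\begin{proof}
Fix an edge $e_0$ and let $O$ be the ball of radius $r\ge2$ around it. For $e\in O$ put $\varpi(e)=\rho_{d/2}(\dist(e,O^c))$. We have
\[
\zeta^\Lambda(e)-(P\one_OY^\Lambda)(e)=\la P_\Lambda\one_e-\one_OP\one_e,Y^\Lambda\ra .
\]
By \eqref{e:BL}, strong convergence and \eqref{e:kern}, the $L^2$ norm of this quantity is at most $C\|\one_{O^c}P\one_e\|+o(1)\le C\varpi(e)+o(1)$ as $\Lambda\to\LL$.

For two boxes, let $\Delta=\zeta^\Lambda-\zeta^{\Lambda'}$. By Proposition \ref{p:dual}(c), on $O$ we have $\N_\Lambda(\zeta^\Lambda)-\N_{\Lambda'}(\zeta^{\Lambda'})=B\Delta+o(1)$ with $B\in\mathcal M$. By \eqref{e:BL}, $\|(B\one_{O^c}\Delta)(e)\|_{L^2}\le C\varpi(e)$ for $e\in O$. Therefore
\[
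\Delta=PS(\one_OB\one_O)\Delta+PSX+X'\qquad\text{on }O,
\]
where $X$ and $X'$ are supported in $O$ and have pointwise $L^2$ norms at most $C\varpi+o(1)$. Solving by the Neumann series and using \eqref{e:res},
\[
\limsup_{\Lambda,\Lambda'\to\LL}\|\Delta_t(e_0)\|_{L^2}\le C\sum_{e\in O}\rho_{d-\gamma}(e-e_0)\varpi(e)\le Cr^{\gamma-1}\log r .
\]
Now let $r\to\infty$. The limit does not depend on the sequence of boxes, which gives the covariance.
\end{proof}

\subsection{The response to a perturbation}
For $J\in\mathcal H$, let $\theta_\Lambda(J)\in\mathcal H$ solve
\begin{equation}\label{e:theta}
\theta=J+P_\Lambda S\big[\N_\Lambda(\zeta^\Lambda+\theta)-\N_\Lambda(\zeta^\Lambda)\big],
\end{equation}
and let $\theta(J)$ solve the same equation with $P,\N,\zeta$. The right sides are contractions with constant $C\eps$. For fixed $\theta\in\mathcal H$, the bracket converges in probability at each edge, by Lemma \ref{l:cauchy} and Proposition \ref{p:dual}(b),(c). It is dominated by $\rho_{10}*|\theta|$, so it converges in $\mathcal H$. Since $P_\Lambda\to P$ strongly, the fixed points converge:
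\begin{equation}\label{e:conv}
J_\Lambda\to J\text{ in }\mathcal H\quad\Longrightarrow\quad\theta_\Lambda(J_\Lambda)\to\theta(J)\text{ in }\mathcal H .
\end{equation}

For deterministic $J$ we have $\psi+J=\zeta^\Lambda+\theta_\Lambda(J)$, with $\psi$ the Langevin solution above. Hence
\begin{equation}\label{e:grad}
\nabla\mathcal F_\Lambda(J)=\bE\big[\N_\Lambda(\zeta^\Lambda+\theta_\Lambda(J))-\N_\Lambda(\zeta^\Lambda)\big].
\end{equation}
This gradient is $C\eps$-Lipschitz and vanishes at $0$, so $|\mathcal F_\Lambda(J)|\le C\eps\|J\|^2$. By \eqref{e:conv}, $\mathcal F_\Lambda(J_\Lambda)\to\mathcal F(J)$ whenever $J_\Lambda\to J$ in $\ell^2$. The limit $\mathcal F$ obeys the same bound, and its gradient is given by \eqref{e:grad} without the index $\Lambda$.

We record one more consequence. Let a superscript $(y)$ indicate that the path $\xi_\cdot(y)$ at the edge $y$ has been replaced by an independent copy $\xi'_\cdot(y)$. Then $\zeta^{\Lambda,(y)}-\zeta^\Lambda$ solves \eqref{e:theta} with $J=(\xi'(y)-\xi(y))P_\Lambda\one_y$. Passing to the limit by \eqref{e:conv}, and expanding as in \eqref{e:res}, we get
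\begin{equation}\label{e:resample}
\|\zeta_t^{(y)}(e)-\zeta_t(e)\|_{L^2}\le C\rho_{d-\gamma}(e-y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{t:limit}]
If $g$ is admissible, then $a=DA^{-1}(g+\dd^*\alpha)$ is in $\ell^2$, $\|a\|^2=\mathcal E$, and $a_\Lambda=\Pi_\Lambda a\to a$. By Proposition \ref{p:dual}(a), the characteristic function converges to
\begin{equation}\label{e:char}
\exp\big\{-\|a\|^2/2\beta+\mathcal F\big(\beta^{-1/2}(a,\alpha)\big)\big\}.
\end{equation}
This satisfies \eqref{e:gauss}.

If $d=2$ and $\sum g\ne0$, then $\|a_\Lambda\|\to\infty$. Otherwise a weak limit would be an $\ell^2$ solution of $D^*a=g+\dd^*\alpha$, which is impossible because $|k|^{-2}$ is not integrable. The characteristic function then tends to $0$, since $|\mathcal F_\Lambda(J)|\le C\eps\|J\|^2$.

The limit is continuous in $\alpha$, so L\'evy's theorem gives weak convergence. It is translation invariant because it does not depend on the sequence of boxes.
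\end{proof}

\begin{proof}[Proof of Theorem \ref{t:orient}]
We may assume that $t$ is supported in $E_\Lambda$. Take $g=0$ and $\alpha(e)=t(e)b_e^\perp$. The symbol of $DA^{-1}\dd^*$ is bounded, so $\|a_\Lambda\|\le\|a\|\le C\|t\|$. Proposition \ref{p:dual}(a) and the bound on $\mathcal F_\Lambda$ give the first inequality in \eqref{e:orient}, and it passes to the limit. For the second, apply the first to $st$ and use Fatou's lemma on $2s^{-2}(1-\cos\la st,\vartheta\ra)$ as $s\to0$.
\end{proof}

\section{Proof of Theorem \ref{t:sharp}}\label{s:sharp}

Take $\gamma=\delta/100$. In this section $\alpha=0$, so we keep only the scalar components of all fields and kernels. We split $\mathcal F$ into its quadratic part and a remainder. The first produces $M$, and both contribute to $\kappa$.

Let $B_t=\nabla\N(\zeta_t)\in\mathcal M$, let $G$ be as in \eqref{e:res}, and put
\[
\mathcal Q(\theta)=\N(\zeta+\theta)-\N(\zeta)-B\theta .
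\]
By Proposition \ref{p:dual}(b),
\begin{equation}\label{e:Q}
|\mathcal Q(\theta)-\mathcal Q(\theta')|\le C\eps\,\big(\rho_{10}*(|\theta|+|\theta'|)\big)\big(\rho_{10}*|\theta-\theta'|\big).
\end{equation}
The equation for $\theta=\theta(J)$ reads $\theta=GJ+GPS\mathcal Q(\theta)$. So, for deterministic $J$,
\[
\nabla\mathcal F(J)=TJ+\bE\,\mathcal R\mathcal Q(\theta(J)),\qquad T=\bE BG,\qquad\mathcal R=1+BGPS .
\]
Almost surely $\|\theta_t(J)\|\le2\|J\|$, so the last term is $O(\|J\|^2)$. Thus $T$ is the Hessian of $\mathcal F$ at $0$, and in particular it is symmetric. Moreover,
\begin{equation}\label{e:F3}
\mathcal F(J)=\tfrac12\la J,TJ\ra+\mathcal F_3(J),\qquad\mathcal F_3(J)=\int_0^1\bE\la J,\mathcal R\mathcal Q(\theta(sJ))\ra\,ds .
\end{equation}

\subsection{The self-energy}
Let $\bE^\perp=1-\bE$ and define, on deterministic fields,
\[
\Sigma=\bE B\sum_{n\ge0}(P\bE^\perp SB)^n .
\]
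The series converges in operator norm on $\ell^2$, and $\Sigma$ commutes with translations. If $\theta=GJ$ and $m=\bE\theta$, then $m=J+PTJ$ and $\theta=m+P\bE^\perp SB\theta$. Hence $TJ=\Sigma m$, that is,
\begin{equation}\label{e:dyson}
T=\Sigma(1-P\Sigma)^{-1},\qquad(1-P\Sigma)^{-1}=1+PT .
\end{equation}
It follows that $\Sigma=T(1+PT)^{-1}$ is symmetric. Unlike $T$, it has a summable kernel.

\begin{lem}\label{l:self}
We have $|\Sigma(e,e')|\le C\eps\rho_{2d-6\gamma}(e-e')$.
\end{lem}
\begin{proof}
The $n$-th term is an average, over times $t_0,\dots,t_n$, of
\[
\Sigma_n=\bE\,B_{t_0}P\bE^\perp B_{t_1}\cdots P\bE^\perp B_{t_n},
\]
where each $\bE^\perp$ acts on everything to its right. It suffices to bound the kernel of $\Sigma_n$ by $(C\eps)^{n+1}\rho_{2d-6\gamma}$. If $e$ and $e'$ have the same base point, the operator norm gives this. Otherwise put $r=|e-e'|/(2n+2)$ and $\rho=\rho_{d-\gamma}$.

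Split each of the $2n+1$ factors $B$ and $P$ into a short and a long part at range $r$, as in the proof of Lemma \ref{l:prod}. The product of the short parts vanishes at $(e,e')$. So $\Sigma_n(e,e')$ is a sum of $2n+1$ terms, each with one long factor, short factors to its left and full factors to its right. Writing $\bE^\perp=1-\bE$ and using independent copies of the noise, any string of consecutive factors becomes a signed sum of at most $2^n$ averages of products. Lemma \ref{l:prod} applies to these products pathwise.

Suppose that the long factor is a $B^>$. Its kernel is at most $C\eps r^{-d}\rho_{10-d}$. The term is then bounded by
\[
(C\eps)^{n+1}r^{-d}\,(\rho*\rho_{10-d}*\rho)(e-e')\le(C\eps)^{n+1}r^{-d}\rho_{d-2\gamma}(e-e'),
\]
which is enough.

Suppose that the long factor is the $P^>$ preceding $B_{t_j}$. Since $\bE^\perp$ is self-adjoint, we can let the earlier projections act to the left. The term becomes
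\[
\sum_{z,z'}P^>(z,z')\Cov\big(X(e,z),X'(z',e')\big),
\]
where $X$ is the string with $j$ factors $B$ on the left, and $X'$ is the string with $n+1-j$ factors $B$ on the right. By Proposition \ref{p:dual}(b) and \eqref{e:resample},
\[
\|B_t(z_1,z_2)-B_t^{(y)}(z_1,z_2)\|_{L^2}\le C\eps\rho_{10}(z_1-z_2)\rho(z_1-y).
\]
Resample the factors of $X$ one at a time, and apply Lemma \ref{l:prod} on each side of the resampled factor. This yields
\[
\|X(e,z)-X^{(y)}(e,z)\|_{L^2}\le(C\eps)^j\sum_{z_1}\rho(e-z_1)\rho(z_1-y)\rho(z_1-z).
\]
There is an analogous bound for $X'$, with summation variable $z_2$. The martingale decomposition over the independent paths $\xi_\cdot(y)$ gives
\[
|\Cov(X,X')|\le\sum_y\|X-X^{(y)}\|_{L^2}\|X'-X'^{(y)}\|_{L^2}.
\]
We sum over $z$ and $z'$ first. Uniformly in $z_1$ and $z_2$,
\[
\sum_{z,z'}\rho(z_1-z)|P^>(z,z')|\rho(z'-z_2)\le C\sup_{x_0}\sum_{|x|\ge r/2}\rho_d(x)\rho_{d-2\gamma}(x-x_0)\le Cr^{-d+2\gamma}.
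\]
For the last inequality, sum directly over $|x-x_0|\le r$ and use Cauchy--Schwarz elsewhere. The remaining sum over $z_1,y,z_2$ is $(\rho*\rho*\rho*\rho)(e-e')\le C\rho_{d-4\gamma}(e-e')$. Powers of $n$ are absorbed into $C^n$, and the lemma follows.
\end{proof}

\subsection{The quadratic part}
Write $(x,l)$ for the edge $(x,x+b_l)$, and define the symmetric matrices
\[
(\Sigma_0)_{ll'}=\sum_{x\in\LL}\Sigma\big((0,l),(x,l')\big),\qquad M=(1-\Sigma_0)^{-1}.
\]
By Lemma \ref{l:self}, $|M-1|\le C\eps$. Let $T_0=\Sigma_0(1-P\Sigma_0)^{-1}$. For admissible $g$, put
\[
a=DA^{-1}g,\qquad m=MDA_M^{-1}g,\qquad m'=(1+PT)a .
\]
Since $D^*m=g$, we have $m-Pm=a$. Also, $(1-\Sigma_0)m=DA_M^{-1}g$ is annihilated by $P$. Together these give $(1-P\Sigma_0)m=a$, so $T_0a=\Sigma_0m$ and
\[
\la a,(1-T_0)a\ra=\la a,(1-\Sigma_0)m\ra=\la g,A_M^{-1}g\ra .
\]
By \eqref{e:dyson}, $T-T_0=(1-\Sigma_0P)^{-1}(\Sigma-\Sigma_0)(1-P\Sigma)^{-1}$. Inserting this and \eqref{e:F3} into \eqref{e:char}, we obtain the exact formula
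\begin{equation}\label{e:exact}
\log\EE_\beta e^{i\la g,u\ra}=-\frac1{2\beta}\la g,A_M^{-1}g\ra+\frac1{2\beta}\la(\Sigma-\Sigma_0)m,m'\ra+\mathcal F_3(\beta^{-1/2}a).
\end{equation}

Let $a_j,m_j,m'_j$ be the fields corresponding to $v_j\one_{x_j}$, and let $\omega_j=\rho_{d-1-\gamma}(\cdot-x_j)$. For $d=2$ these fields are not square summable, but they are defined by the kernels in \eqref{e:kern} and \eqref{e:res}. Those bounds give $|m'_j|\le C|v_j|\omega_j$. Next,
\[
(\Sigma-\Sigma_0)m_j(x,l)=\sum_{y,l'}\Sigma\big((x,l),(y,l')\big)\big(m_j(y,l')-m_j(x,l')\big).
\]
The kernel $\Sigma$ has a finite first moment, because $2d-6\gamma>d+1$. We use the gradient bound in \eqref{e:kern} when $|y-x|\le|x-x_j|/2$, and the bound on $m_j$ itself otherwise. This gives
\[
|(\Sigma-\Sigma_0)m_j|\le C\eps|v_j|\rho_d(\cdot-x_j).
\]
Hence $\la(\Sigma-\Sigma_0)m_i,m'_j\ra=O(R^{1-d+2\gamma})$ for $i\ne j$. For $i=j$ this pairing is $O(\eps|v_j|^2)$, and by translation invariance it depends only on $v_j$.

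\subsection{The remainder}
Let $J_j=\beta^{-1/2}a_j$ and $J=\sum_jJ_j$. Each $J_j$ lies in $\ell^3$. The equation for $\theta$ is also a contraction on stationary processes that are almost surely bounded in $\ell^3$, so $\theta(sJ_j)$ is well defined. Differences of solutions satisfy a linear equation with coefficient in $\mathcal M$. Thus \eqref{e:res} gives, almost surely and for $0\le s\le1$,
\[
|\theta(sJ_j)|\le C|v_j|\omega_j,\qquad|\theta(sJ)-\theta(sJ_j)|\le C\sum_{i\ne j}|v_i|\omega_i .
\]
By \eqref{e:kern} and \eqref{e:res}, we also have
\[
|\bE\la J_j,\mathcal RX\ra|\le C|v_j|\sum_e\omega_j(e)\|X_0(e)\|_{L^\infty}.
\]
So \eqref{e:F3} defines $\mathcal F_3(J_j)$. It depends only on $v_j$, and by \eqref{e:Q} it is $O(\eps|v_j|^3)$. From now on constants may depend on the $v_j$. Using \eqref{e:Q} again,
\begin{align*}
\Big|\mathcal F_3(J)-\sum_j\mathcal F_3(J_j)\Big|&\le\sum_j\int_0^1\big|\bE\la J_j,\mathcal R[\mathcal Q(\theta(sJ))-\mathcal Q(\theta(sJ_j))]\ra\big|\,ds\\
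&\le C\sum_{i\ne j}\sum_{l}\sum_e\omega_i(e)\omega_j(e)\omega_l(e).
\end{align*}
For $i\ne j$, every edge is at distance at least $R/2$ from $x_i$ or from $x_j$. Hence
\[
\omega_i\omega_j\le CR^{1-d+4\gamma}\big(\rho_{d-1+2\gamma}(\cdot-x_i)+\rho_{d-1+2\gamma}(\cdot-x_j)\big).
\]
Since $2d-2+\gamma>d$, the sum of the last bracket against $\omega_l$ is bounded uniformly in the points. The difference above is therefore $O(R^{1-d+4\gamma})$. Together with \eqref{e:exact}, this proves \eqref{e:sharp} with
\[
\kappa(v_j)=\frac1{2\beta}\la(\Sigma-\Sigma_0)m_j,m'_j\ra+\mathcal F_3(J_j).
\]
The bound on $\kappa$ follows because nonzero vectors of $\LL^*$ have length at least $1$. \qed

\begin{proof}[Proof of Corollary \ref{c:two}]
For $g=v(\one_x-\one_y)$,
\[
\tfrac12\la g,A_M^{-1}g\ra=\int_{\mathcal B}\frac{dk}{|\mathcal B|}\big(1-\cos(Rk\cdot\omega)\big)\,v\cdot\hat A_M(k)^{-1}v .
\]
Near $0$, the difference $\hat A_M^{-1}-\mathsf A_M^{-1}$ is a symbol of order $-1$. It contributes a constant plus $O(R^{1-d})$, as does the region away from $0$. The homogeneous part is integrated in polar coordinates. For $d=3$ the result is
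\[
\la v\one_0,A_M^{-1}v\one_0\ra-\mu_\beta(v,\omega)/R+O(R^{-2}).
\]
For $d=2$ it is $\beta\lambda_\beta(v)\log R$, plus a continuous function of $\omega$, plus $O(R^{-1})$. Now apply \eqref{e:sharp} with $n=2$, and, if $d=3$, also with $n=1$ and $\pm v$. The numerical value of $\lambda_\beta$ follows from $|M-1|\le e^{-c\beta}$, from $|\mathcal B|=8\pi^2/\sqrt3$, and from $\mathsf A_1(k)^{-1}=\frac89(3-2k\otimes k)$ for $|k|=1$.
\end{proof}

\section{Proof of Theorem \ref{t:high}}\label{s:high}

We compare with Villain models, using Ginibre's duplication argument \cite{Gi} in its form for Gaussians on lattices \cite{RS}. The field $\eta$ ranges over a closed subgroup $\mathbb G$ of $(\R^d)^{E_\Lambda}$. Its law has density proportional to $e^{-\beta H}$ with respect to Haar measure, where
\[
H(\eta)=\tfrac12\sum_e(\eta(e)\cdot b_e)^2+w_0\|\dd\eta\|^2
\]
is a positive definite quadratic form. Summing $v\cdot\eta$ along a path shows that both observables have the form $\cos X$, with $X$ linear in $\eta$. Their expectations are nonnegative by Poisson summation.

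Consider any positive definite form $H$ and any linear functional $Y$. Let $\eta'$ be an independent copy of $\eta$, and put $\varphi=Y\sin(X/2)$. Then
\[
\Cov(\cos X,Y^2)=-\EE\big[\varphi(\eta+\eta')\varphi(\eta-\eta')\big].
\]
The pair $(\eta+\eta',\eta-\eta')$ ranges over the union of the sets $\mathsf c\times\mathsf c$ with $\mathsf c\in\mathbb G/2\mathbb G$. Its weight factorizes into two equal functions. The last expectation is therefore a sum of squares, and $\Cov(\cos X,Y^2)\le0$. It follows that $\EE\cos X$ increases when a nonnegative form is added to $\beta H$. This proves the monotonicity in $\beta$.

It also allows us to replace $H$ by the larger form $C\sum_e\sum_{i\le d}(v^i\cdot\eta(e))^2$, where $v^1,\dots,v^d$ is a basis of $\LL^*$. The angles $v^i\cdot u$ then form $d$ independent Villain models, with edge weight $p(t)=\sum_{n\in\mathbb Z}e^{-C\beta(t+2\pi n)^2}$. Write $p=\min p+(p-\min p)$, expand the product, and call an edge open if it carries the second term. The open edges are dominated by Bernoulli percolation with parameter $1-\min p/\max p$, which tends to $0$ with $\beta$. Apply this to a component $i$ in which $v$ has a nonzero coefficient. Rotating the open cluster of $x$ shows that a configuration contributes zero unless this cluster reaches $\Lambda^c$ or, for the two-point function, $y$. Counting paths gives the stated bounds. \qed

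\appendix
\section{Two technical estimates}

The first estimate is the usual tree bound from cluster expansions.

\begin{lem}\label{l:tree}
Let $p$ and $a$ be nonnegative functions on the vertices of a graph, with $\sum_{i'\sim i}p(i')e^{a(i')}\le a(i)$ for all $i$. Then the sum of $\prod_{i'\in I}p(i')$ over the finite connected sets $I\ni i$ is at most $p(i)e^{a(i)}$.
\end{lem}
\begin{proof}
We use induction on an upper bound for $|I|$. Each component of $I\setminus\{i\}$ contains a neighbor of $i$. So the sum is at most $p(i)\exp\big(\sum_{i'\sim i}p(i')e^{a(i')}\big)$.
\end{proof}

The second is a version of \cite[Lemma 1]{Bo}. It applies to $P$ with $\tau_i=C$, and to the elements of $\mathcal M$ with $\tau_i=C\eps$.

\begin{lem}\label{l:prod}
Let $0<\gamma<1$, $p=2d/\gamma$ and $p'=p/(p-1)$. Suppose that each operator $T_i$ has norm at most $\tau_i$ on $\ell^p(E)$ and on $\ell^{p'}(E)$, and that $|T_i(e,e')|\le\tau_i\rho_d(e-e')$. Then
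\[
|(T_1\cdots T_n)(e,e')|\le C_\gamma^n\,\tau_1\cdots\tau_n\,\rho_{d-\gamma}(e-e').
\]
\end{lem}
\begin{proof}
If $e$ and $e'$ have the same base point, use the operator norm. Otherwise put $r=|e-e'|/(n+1)$. Let $\chi$ be a smooth function that equals $1$ for $|x|\le1/2$ and vanishes for $|x|\ge1$. Define the short and long parts
\[
T^<(z,z')=\chi\big((z-z')/r\big)T(z,z'),\qquad T^>=T-T^< .
\]
By Fourier inversion, $T^<$ is an integral of modulated copies of $T$. So $T_i^<$ satisfies the hypotheses of the lemma with $C\tau_i$. By Young's inequality,
\[
\|T_i^>\|_{\ell^{p'}\to\ell^p}\le C\tau_i\|\rho_d\one_{|x|\ge r/2}\|_{p/2}\le C\tau_ir^{-d+\gamma}.
\]
The product $T_1^<\cdots T_n^<$ has range at most $nr<|e-e'|$. At $(e,e')$ the full product therefore equals
\[
\sum_jT_1^<\cdots T_{j-1}^<\,T_j^>\,T_{j+1}\cdots T_n .
\]
Estimate the factors to the right of $T_j^>$ on $\ell^{p'}$, and those to its left on $\ell^p$.
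\end{proof}

\end{document}
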